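\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, esint}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{The optimal time step for the Implicit-Explicit discretization of the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the implicit-explicit Fourier spectral scheme for the Cahn-Hilliard equation with the quartic potential, with neither stabilization nor truncation of the nonlinearity. Li and Tang proved energy stability for time steps of order $\nu^{5/3}$, $\nu^3$ and $\nu^7$ in dimensions $d=1,2,3$, where $\sqrt\nu$ is the interface width. We prove it for $\tau\le c\nu L^{-4}$ in all three dimensions, where $L\ge1$ bounds the initial data, provided the frequency cutoff satisfies $\nu N^2\ge CL^2(\log N)^d$. Both conditions are sharp up to constants. In particular no constraint $\tau\le c\nu$ works for all $N$. For unrestricted $N$ we obtain the order $\nu^{1+d/4}$ up to a logarithm. The main ingredient is a maximum norm bound which is uniform in time and in $\nu$. It holds for the Cahn-Hilliard equation itself as well.
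\end{abstract}

\section{Introduction}

The Cahn-Hilliard (CH) equation \cite{CH58} models phase separation in a binary mixture. On the unit torus $\mathbb T^d=\R^d/\mathbb Z^d$, $d\le 3$, it reads
\begin{equation}\label{CH}
\partial_t u=\Delta(-\nu\Delta u+f(u)),\qquad u|_{t=0}=u_0,\qquad f(u)=u^3-u.
\end{equation}
The parameter $\nu>0$ is typically small. The flow preserves the mean of $u$ and dissipates the energy
\[
\mathcal E(u)=\int_{\mathbb T^d}\Bigl(\frac\nu2|\nabla u|^2+\frac14(u^2-1)^2\Bigr)dx .
\]
Let $X_N$ be the space of real trigonometric polynomials with frequencies $|k|_\infty\le N$, and let $\Pi_N$ be the $L^2$ projection onto it. The implicit-explicit (IMEX) scheme of Chen and Shen \cite{CS98} is
\begin{equation}\label{scheme}
\frac{u^{n+1}-u^n}{\tau}=-\nu\Delta^2u^{n+1}+\Delta\Pi_Nf(u^n),\qquad u^0\in X_N .
\end{equation}
We allow $2\le N\le\infty$, with $\Pi_\infty=\mathrm{Id}$ and $X_\infty=H^1\cap L^\infty$, and we take $u^0$ of mean zero. Put $E_n=\mathcal E(u^n)$. The scheme is \emph{energy stable} if $E_{n+1}\le E_n$ for all $n\ge0$.

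If $\|u^n\|_\infty$ is known to stay of order one, an energy estimate gives stability for $\tau\le c\nu$. This agrees with the computations of He, Liu and Tang \cite{HLT07}. The obstacle is that \eqref{CH} has no maximum principle. One way around it is to truncate $f$, as in Shen and Yang \cite{SY10}. Another is to add a stabilization term $A\Delta(u^{n+1}-u^n)$, see \cite{HLT07,LQT16}. For the stabilized scheme Li \cite{Li22} found a maximum norm bound when $A\ge1+2\sqrt{1+4\nu/(3\tau)}$, a range which excludes \eqref{scheme}. For maximum norm bounds for spectral methods applied to second order equations, see \cite{Li21}.

The unmodified scheme was treated by Li and Tang \cite{LT20}; see also the journal version with Quan \cite{LQT22}. They bound $\|u^n\|_\infty$ through the energy and prove stability for
\begin{equation}\label{LT}
\tau\le\min\Bigl\{\frac{8\nu}{9\|u^0\|_\infty^4},\ C(E_0)\,\nu^{\frac{4+d}{4-d}}\Bigr\}.
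\end{equation}
We know of no later improvement of these exponents. They reflect the highest peak that a function of given energy can have. To do better one must show that the dynamics does not create such peaks from bounded data. As noted in \cite{LT20}, such a bound is missing even for \eqref{CH}. Caffarelli and Muler \cite{CM95} proved one when $f$ is linear outside a compact set. For polynomial $f$ on $\R^3$, Pennant and Zelik \cite{PZ13} obtained bounds that grow polynomially in time.

Our main results are as follows.

\begin{thm}[Stability under the optimal time step constraint]\label{main}
There are absolute constants $c_*,C_*>0$ with the following property. Let $d\le3$, $\nu>0$ and $L=\max\{1,\|u^0\|_\infty\}$. Suppose that
\begin{equation}\label{cond}
0<\tau\le c_*\,\nu L^{-4}\qquad\text{and}\qquad \nu N^2\ge C_*L^2(\log N)^d,
\end{equation}
the second condition being void if $N=\infty$. Then the solution of \eqref{scheme} satisfies
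\[
\|u^n\|_\infty\le C_*L,\qquad E_{n+1}\le E_n,\qquad\forall\,n\ge0 .
\]
\end{thm}

The constants do not depend on $E_0$. The second condition in \eqref{cond} says that the interface is resolved with a logarithmic margin. One would like to remove it, but this is impossible. Call the scheme \emph{$L$-stable} if it is energy stable for every $u^0\in X_N$ with mean zero and $\|u^0\|_\infty\le L$.

\begin{thm}[Sharpness of both conditions]\label{sharp}
Let $d\le 3$ and $L\ge1$.
\begin{enumerate}
\item[(a)] If $1\le L/(8\pi\sqrt\nu)\le N\le\infty$ and $\tau>512\,\nu L^{-4}$, the scheme is not $L$-stable.
\item[(b)] For every $\lambda>0$ there is $c_\lambda>0$, depending only on $\lambda$, such that the scheme is not $L$-stable whenever
\[
\tau\ge\lambda\nu L^{-4}\qquad\text{and}\qquad L^2\le\nu N^2\le c_\lambda L^2(\log N)^d .
\]
\end{enumerate}
\end{thm}

\begin{rem*}
Take $L=1$ and $\nu=N^{-2}$ in (b), with $N$ large. By Bernstein's inequality the data then have bounded energy. Hence no constraint $\tau\le c\nu$ is sufficient for all $N$, even if $c$ may depend on bounds for $\|u^0\|_\infty$ and $E_0$.
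\end{rem*}

Without any condition on $N$ we can still lower the exponents $\frac53,3,7$ of \eqref{LT} to $\frac54,\frac32,\frac74$, up to a logarithm. We do not know the best exponents in this setting.

\begin{cor}[Stability for arbitrary $N$]\label{allN}
Let $d\le3$, $0<\nu\le\frac12$, $N\ge2$ and $L=\max\{1,\|u^0\|_\infty\}$. For an absolute constant $c>0$, the scheme is energy stable if
\[
0<\tau\le c\min\Bigl\{\frac{\nu}{L^4},\ (1+E_0)^{-\frac12}\Bigl(\frac{\nu}{L^2\log^d(L/\nu)}\Bigr)^{1+\frac d4}\Bigr\}.
\]
\end{cor}

\begin{thm}[Uniform bound for the CH equation]\label{pde}
Let $d\le3$, $\nu>0$ and $u_0\in L^\infty(\R^d)$, periodic or not. The mild solution of \eqref{CH} is global, and for an absolute constant $C$,
\[
\sup_{t>0}\|u(t)\|_\infty\le C\max\{1,\|u_0\|_\infty\}.
\]
\end{thm}

The proof of the maximum norm bound has three steps.

Step 1. Rescaling. Suppose the solution reaches a height far above $L$, and normalize this height to $1$. The term $-u$, the time discretization and the projection all become small perturbations of
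\begin{equation}\label{pure}
\partial_tu+\Delta^2u=\Delta(u^3).
\end{equation}

Step 2. A Liouville theorem. At large scales \eqref{pure} behaves like the porous medium equation. We use this to classify its bounded ancient solutions. It follows that the rescaled solution is close to $\pm1$ on a large cylinder ending at the maximum point.

Step 3. Propagation. The distance to the maximum is almost nonnegative and satisfies a nondegenerate equation. We show that it remains small on larger and larger cylinders, until they reach the initial time or cover a period. Both are impossible.

Several ideas are borrowed. Deriving a priori bounds from a Liouville theorem goes back to Gidas and Spruck \cite{GS81}. The compactness proof of oscillation decay down to a microscopic scale follows Avellaneda and Lin \cite{AL87}. We also use Minty's monotonicity argument \cite{Mi62}, DiBenedetto's intrinsic cylinders \cite{DB93}, and a local energy identity as in \cite{PZ13}.

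Section 2 contains preliminary estimates. Sections 3 and 4 lead to the Liouville theorem, and Section 5 carries out Step 3. The stability results are deduced in Section 6, and Theorem \ref{sharp} is proved in Section 7. Section 8 lists what remains open.

\section{Notation and preliminaries}

Constants $C$, and those implicit in $\lesssim$, are absolute unless a dependence is indicated. For $z=(x,t)$ put
\[
Q_r(z)=B_r(x)\times(t-r^2,t],\qquad Q_r=Q_r(0),\qquad Q(r,A)=B_r\times(-r^2A^{-2},0].
\]
A \emph{cutoff} for a cylinder is a smooth function with values in $[0,1]$ which is supported in it and vanishes near its bottom and sides. We write
\[
[g]_Q=\Bigl(\fint_Q|g|^2\Bigr)^{\frac12},\quad \osc(g;Q)=\inf_{b\in\R}[g-b]_Q,\quad
\X(u,c;Q)=\Bigl(\fint_Q|u-c|^2+|u-c|^4\Bigr)^{\frac12}.
\]

\begin{lem}[Discrete energy estimate, \cite{LT20}]\label{energy}
With $v=u^{n+1}-u^n$,
\[
E_{n+1}-E_n+\frac1\tau\||\nabla|^{-1}v\|_2^2+\frac\nu2\|\nabla v\|_2^2\le\frac32\max\{\|u^n\|_\infty^2,\|u^{n+1}\|_\infty^2\}\,\|v\|_2^2 .
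\]
The last two terms on the left add up to at least $\sqrt{2\nu/\tau}\,\|v\|_2^2$.
\end{lem}

\begin{proof}
Pair \eqref{scheme} with $(-\Delta)^{-1}v$ and use Taylor's formula with $f'(s)\le3s^2$. The last claim follows from $\|v\|_2^2\le\||\nabla|^{-1}v\|_2\|\nabla v\|_2$.
\end{proof}

For a convolution operator on $\R^d$, let $\|\cdot\|$ be the total mass of the absolute value of its kernel. Put $S(t)=e^{-t\Delta^2}$ and $R=(1+h\Delta^2)^{-1}$, where $0<h\le1$. Fix an even $\chi\in C_c^\infty(\{|\xi|<\frac13\})$ equal to $1$ near $0$. For $K\ge1$ put $H=1-\chi(D/K)$, where $D=-i\nabla$.

\begin{lem}[Kernel bounds]\label{kernel}
We have $\|R^j\|\lesssim1$ and $\|\Delta R^j\|\lesssim(jh)^{-1/2}$ for $j\ge1$. Moreover:
\begin{enumerate}
\item[(i)] $\|R^n-S(t)\|\lesssim(1+t)^{-1/2}$ if $nh\le t<(n+1)h$.
\item[(ii)] Let $j\ge0$, $s>0$, $|jh-s|\le h$, and $\mathcal K_{j,s}=1_{j\ge1}\Delta R^j-\Delta S(s)$. Then
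\[
\|\mathcal K_{j,s}\|\lesssim m(s):=s^{-\frac12}\min\{1,h/s\},\qquad \int|x|^4|\mathcal K_{j,s}(x)|\,dx\lesssim(s+h)^{\frac12}.
\]
\item[(iii)] $\|HR^n\|\lesssim(1+nh)^{-1/2}$, and $b_j=h\|H\Delta R^j\|$ satisfies $\sum_{j\ge1}(1+jh)b_j\lesssim K^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, $\|\nabla^kS(t)\|\lesssim_kt^{-k/4}$, and the kernel of $\Delta S(t)$ has absolute fourth moment $Ct^{1/2}$. For $j\ge1$,
\[
R^j=\int_0^\infty S(\sigma)p_j(\sigma)\,d\sigma,\qquad p_j(\sigma)=\frac{(\sigma/h)^{j-1}e^{-\sigma/h}}{h\,(j-1)!}.
\]
This gives the first two bounds and the moment bound. The density $p_j$ has mean $jh$, variance $jh^2$ and fourth central moment at most $9j^2h^4$. Thus (i) follows from $\|S(\sigma)-S(t)\|\lesssim|\sigma-t|/t$.

The first bound in (ii) is clear for $s\le3h$. For $s>3h$ we have $j\ge2$, and $\Phi=\Delta S$ satisfies
\[
\|\Phi(\sigma)-\Phi(s)-(\sigma-s)\Phi'(s)\|\lesssim(\sigma-s)^2s^{-2}(s^{-\frac12}+\sigma^{-\frac12}).
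\]
Integrate against $p_j$, using $\|\Phi'(s)\|\lesssim s^{-3/2}$, Cauchy-Schwarz and $\int\sigma^{-1}p_j=((j-1)h)^{-1}$. The result is $O(hs^{-3/2})$.

For (iii), note that $(1-\chi(\xi))|\xi|^{-2k}$ has an integrable kernel for $k\ge1$. The case $k=1$ gives the first bound. The case $k=4$ gives $\|H\Delta S(\sigma)\|\lesssim\min\{\sigma^{-1/2},K^{-8}\sigma^{-5/2}\}$. Since $\sum_jh(1+jh)p_j(\sigma)=1+h+\sigma$, integration in $\sigma$ gives the second bound.
\end{proof}

The next lemma is a weak form of the classical continuity theorem for the porous medium equation \cite{DB83}. We include the standard argument for the class of solutions that we need.

\begin{lem}\label{pme}
Suppose $\partial_tw=\Delta(w^3)$ in $Q_1$, with $w\in L^\infty_tL^4_x$ and $w^3\in L^2_tH^1_x$. Then $\fint_{Q_r}|w-c|^4\to0$ as $r\to0$, for some $c\in\R$.
\end{lem}

\begin{proof}
By the chain rule of Alt and Luckhaus \cite{AL83}, if $\psi$ is Lipschitz and nondecreasing and $\Psi'(s)=\psi(s^3)$, then
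\[
\partial_t\Psi(w)=\dv(\psi(w^3)\nabla w^3)-\psi'(w^3)|\nabla w^3|^2 .
\]
Take for $\psi(w^3)$ truncations of $|w|^{p-2}w$, $p\ge4$. For $\frac12\le r<r'\le1$ we get
\[
\sup_{t>-r^2}\int_{B_r}|w|^p+\iint_{Q_r}\bigl|\nabla|w|^{\frac{p+2}2}\bigr|^2\lesssim\frac{p}{(r'-r)^2}\iint_{Q_{r'}}(1+|w|^{p+2}).
\]
Apply this with $p_k=4(5/3)^k$ and radii $r_k=\frac12+2^{-k-1}$. By the embedding $H^1\subset L^6$, the numbers $I_k=1+\iint_{Q_{r_k}}|w|^{p_k+2}$ satisfy $I_{k+1}\le(C^{k+1}I_k)^{5/3}$. Hence $w$ is bounded in $Q_{1/2}$.

If $\|w\|_{L^\infty(Q_r)}\to0$, take $c=0$. Otherwise we may assume that $M(r)=\operatorname{ess\,sup}_{Q_r}w$ decreases to some $c>0$ as $r\to0$. By the chain rule, $y=\max\{w,c/2\}$ is a subsolution of $\partial_ty=\dv(3y^2\nabla y)$. Thus $Y=M(r)-y$ is a nonnegative supersolution of a uniformly parabolic linear equation in $Q_r$. For $0<\gamma<\frac14$ the weak Harnack inequality \cite{Tr68} gives
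\[
\fint_{B_{r/2}\times(-r^2/4,-\gamma r^2)}Y\le C'\operatorname*{ess\,inf}_{Q_{\sqrt\gamma r/2}}Y\le C'(M(r)-c)\to0,
\]
where $C'$ depends only on $\gamma$ and the ellipticity. Since $w$ is bounded and $\gamma$ is arbitrary, the claim follows.
\end{proof}

\section{Proof for the rescaled equation: solutions near a constant}

We consider bounded distributional solutions of
\begin{equation}\label{eq}
\partial_tu+\eps\Delta^2u=\Delta(u^3+e),\qquad \eps\ge0,
\end{equation}
with $e$ bounded. The estimates will not depend on $\|u\|_\infty$. If $u$ solves \eqref{eq} in $Q(r,A)$, then
\begin{equation}\label{scale}
A^{-1}u(rx,r^2A^{-2}t)
\end{equation}
solves it in $Q_1$, with $\eps$ replaced by $\eps(rA)^{-2}$ and $e$ rescaled and divided by $A^3$.

\begin{lem}[Linearization]\label{lin}
Let $(u_j,e_j,\eps_j)$ solve \eqref{eq} in $Q_1$. Suppose $\eps_j\to0$, $c_j\to c\ne0$, $0<\sigma_j\to0$, and
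\[
\X(u_j,c_j;Q_1)\le\sigma_j,\qquad\osc(e_j;Q_1)=o(\sigma_j).
\]
Then a subsequence of $w_j=(u_j-c_j)/\sigma_j$ converges weakly in $L^2(Q_1)$ to a solution of $\partial_tw=3c^2\Delta w$, and
\[
\iint_{Q_{1/2}}\bigl(|w_j-w|^2+\sigma_j^2|w_j-w|^4\bigr)\to0 .
\]
\end{lem}

\begin{proof}
Subtracting a constant from $e_j$, we may assume $\|e_j\|_2=o(\sigma_j)$. Put
\[
\gamma_j(s)=\bigl((c_j+\sigma_js)^3-c_j^3\bigr)/\sigma_j,\qquad g_j=\gamma_j(w_j)+e_j/\sigma_j .
\]
Then $\partial_tw_j+\eps_j\Delta^2w_j=\Delta g_j$, with $\|w_j\|_2\lesssim1$ and $\|w_j\|_4\lesssim\sigma_j^{-1/2}$. Split $g_j=g_j'+g_j''$ with $g_j''=\sigma_j^2w_j^3$. Then $\|g_j''\|_{4/3}\lesssim\sigma_j^{1/2}$, the $g_j'$ are bounded in $L^2$, and $g_j'-3c_j^2w_j\to0$ in $L^1$. Along a subsequence, $w_j\rightharpoonup w$ in $L^2$ and $g_j\rightharpoonup3c^2w$ in $L^{4/3}$. So $w$ solves the heat equation and is smooth on $\overline{Q_{3/4}}$.

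Let $\zeta$ be a cutoff for $Q_{3/4}$ equal to $1$ on $Q_{1/2}$. We claim that
\begin{equation}\label{minty}
\limsup_j\iint\zeta^2g_jw_j\le3c^2\iint\zeta^2w^2 .
\end{equation}
The function $W_j=\zeta w_j$ satisfies
\[
\partial_tW_j+\eps_j\Delta^2W_j-\Delta(\zeta g_j)=w_j\partial_t\zeta+g_j\Delta\zeta-2\dv(g_j\nabla\zeta)+\eps_j\sum_{|\alpha|\le3}\partial^\alpha(a_\alpha w_j),
\]
where the $a_\alpha$ are multiples of derivatives of $\zeta$. For $0<\rho<1$ let $J=e^{\rho^2\Delta}$ and $G=\int_0^{\rho^2}e^{s\Delta}ds$. Then $-\Delta G=1-J$ and $\|G\|+\|\nabla G\|\lesssim\rho$. The symbol of $G$ satisfies $0\le\widehat G\le\min\{1,|\xi|^{-2}\}$.

Test the equation with $GW_j$. This is justified by doing it for each spatial frequency $\xi$ and then integrating in $\xi$. The time derivative gives a nonnegative term at $t=0$. The last sum is absorbed, frequency by frequency, by $\eps_j|\xi|^4\widehat G|\widehat{W_j}|^2$, up to a total error $C\eps_j\|w_j\|_2^2$. Therefore
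\[
\iint\zeta g_j(W_j-JW_j)\lesssim\rho\bigl(\|w_j\|_2^2+\|g_j'\|_2\|w_j\|_2+\|g_j''\|_{4/3}\|w_j\|_4\bigr)+\eps_j\|w_j\|_2^2 .
\]
The factors multiplying $\rho$ and $\eps_j$ are bounded. For fixed $\rho$, the equation shows that $\partial_tJW_j$ and its gradient are bounded in $L^{4/3}_tL^\infty_x$. Hence $JW_j\to J(\zeta w)$ locally uniformly. Letting $j\to\infty$ and then $\rho\to0$ gives \eqref{minty}.

On the support of $\zeta$ we have $\gamma_j(w)\to3c^2w$ uniformly. Expanding the product and using \eqref{minty}, we find
\[
\limsup_j\iint\zeta^2(\gamma_j(w_j)-\gamma_j(w))(w_j-w)\le0 .
\]
Since $a^2+ab+b^2\ge\frac38b^2+\frac18(a-b)^2$, the integrand is at least $\zeta^2$ times
\[
\tfrac38(c_j+\sigma_jw)^2|w_j-w|^2+\tfrac18\sigma_j^2|w_j-w|^4 .\qedhere
\]
\end{proof}

\begin{lem}[One step of decay]\label{step}
There are $0<\theta\le\frac14$, $0<\kappa_0\le\theta^2$ and $C_0$ with the following property. Suppose $u$ solves \eqref{eq} in $Q_1$ with $\eps\le\kappa_0$, that $\frac12\le c\le2$, and that
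\[
\X(u,c;Q_1)\le\sigma\le\kappa_0,\qquad\osc(e;Q_1)\le\kappa_0\sigma .
\]
Then $\X(u,c';Q_\theta)\le\sigma/2$ for some $c'$ with $|c'-c|\le C_0\sigma$.
\end{lem}

\begin{proof}
Let $w$ solve $\partial_tw=3c^2\Delta w$ with $\frac12\le c\le2$ and $[w]_{Q_1}\le1$. Interior estimates give $|w(0)|\le C_0$, and $|w-w(0)|\le C_0\theta$ on $Q_\theta$ for $\theta\le\frac14$. Fix $\theta$ with $C_0\theta\le\frac14$. Suppose the lemma fails for $\kappa_0=1/j$ for every large $j$. Apply Lemma \ref{lin} to the counterexamples and set $c_j'=c_j+\sigma_jw(0)$. Then $\limsup\X(u_j,c_j';Q_\theta)/\sigma_j\le\frac14$, a contradiction.
\end{proof}

Put $r_*=\kappa_0^{-1/2}$, so that $\theta r_*\ge1$.

\begin{lem}[Decay down to the unit scale]\label{iter}
There are $\kappa_1,\eta_1>0$ with the following property. Let $u$ solve \eqref{eq} with $\eps=1$ in $Q_r$, where $r\ge r_*$. Let $r_k=\theta^kr$, and let $n$ be the first index with $r_n<r_*$. Suppose that $\X(u,1;Q_r)\le\kappa_1$, that $|e|\le\eta\le\eta_1$, and that
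\[
\osc(e;Q_{r_k})\le\eta\bigl(\osc(u;Q_{2r_k})+\osc(e;Q_{2r_k})+\omega_k\bigr),\qquad1\le k\le n,
\]
where $\omega_k\ge0$ and $\sum\omega_k\le3$. Then there are $c_0,\dots,c_n\in[\frac12,2]$ such that
\[
\X(u,c_k;Q_{r_k})+|c_k-c_n|\lesssim2^{-k}\X(u,1;Q_r)+\sqrt\eta,\qquad 0\le k\le n .
\]
\end{lem}

\begin{proof}
Set $c_0=1$, $\sigma_0=\X(u,1;Q_r)+\sqrt\eta$ and $\sigma_k=\frac12\sigma_{k-1}+\sqrt\eta\,\omega_k$. Then
\[
\sum_{i\ge k}\sigma_i\le2^{1-k}\sigma_0+6\sqrt\eta .
\]
If $\kappa_1$ and $\eta_1$ are small, we have $\sigma_k\le\kappa_0$ and $C_0\sum\sigma_k\le\frac12$. We show by induction that
\[
\X(u,c_k;Q_{r_k})\le\sigma_k,\qquad\osc(e;Q_{r_k})\le\kappa_0\sigma_k .
\]
This holds for $k=0$. For $k<n$ we have $r_k^{-2}\le\kappa_0$. Lemma \ref{step}, rescaled by \eqref{scale} with $A=1$, then gives the first bound for $k+1$, with $|c_{k+1}-c_k|\le C_0\sigma_k$. Since $Q_{2r_{k+1}}\subset Q_{r_k}$, the hypothesis gives
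\[
\osc(e;Q_{r_{k+1}})\le C\eta\sigma_k+\eta\omega_{k+1}\le\kappa_0\sigma_{k+1}
\]
for small $\eta_1$. Summing the increments of $c_k$ finishes the proof.
\end{proof}

\section{Proof for the rescaled equation: ancient solutions}

In this section $e=0$, solutions are smooth, and $\mu=-\eps\Delta u+u^3$.

\begin{lem}[Local energy bound]\label{local}
If $u$ solves \eqref{eq} in $Q_1$ with $0<\eps\le1$ and $\fint_{Q_1}u^4\le B$, then
\[
\sup_{-\frac14<t\le0}\int_{B_{1/2}}u^4+\iint_{Q_{1/2}}\bigl(|\nabla\mu|^2+|\nabla(u|u|)|^2+u^6+\eps|\Delta u|^2\bigr)\le C_B .
\]
\end{lem}

\begin{proof}
Let $\zeta$ be a cutoff for $Q_1$ equal to $1$ on $Q_{7/8}$. Testing with $\zeta^4u$ gives
\[
\frac12\frac d{dt}\int\zeta^4u^2+\eps\int\Delta u\,\Delta(\zeta^4u)+3\int\zeta^4u^2|\nabla u|^2=\frac34\int u^4\Delta\zeta^4+\frac12\int u^2\partial_t\zeta^4 .
\]
For each $\gamma>0$ we have $\int\zeta^2|\nabla u|^2\le\gamma\int\zeta^4|\Delta u|^2+C_\gamma\int_{B_1}u^2$. So the second term is at least $\frac\eps4\int\zeta^4|\Delta u|^2-C\int_{B_1}u^2$. Together with interior estimates for $\Delta$, this yields
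\begin{equation}\label{L2}
\iint_{Q_{3/4}}\bigl(u^2|\nabla u|^2+\eps|\nabla u|^2+\eps|\nabla^2u|^2\bigr)\le C_B .
\end{equation}
Now let $\zeta$ be a cutoff for $Q_{3/4}$ equal to $1$ on $Q_{1/2}$. Put $\phi=\zeta^8$, $\mathfrak e=\frac\eps2|\nabla u|^2+\frac14u^4$ and $Y(t)=\int\phi\,\mathfrak e$. Since $\partial_t\mathfrak e=\mu\Delta\mu+\eps\dv(\Delta\mu\nabla u)$,
\[
Y'+\int\phi|\nabla\mu|^2=\int\mathfrak e\,\partial_t\phi-\int\mu\nabla\mu\cdot\nabla\phi+\eps\int\nabla\mu\cdot\nabla(\nabla u\cdot\nabla\phi).
\]
By Cauchy-Schwarz and \eqref{L2},
\[
\sup Y+\iint\phi|\nabla\mu|^2\le C_B+C\iint\zeta^6u^6 .
\]
Also $\int\zeta^6u^6\le\|\zeta u^2\|_4^2\|\zeta^4u^2\|_2\lesssim\|\zeta u^2\|_{H^1}^2Y^{1/2}$. Thus $\iint\zeta^6u^6\le C_B\sup Y^{1/2}$ by \eqref{L2}, and the lemma follows.
\end{proof}

\begin{lem}[Alternative]\label{alt}
There is $0<\vartheta\le\frac14$ with the following property. If $u$ solves \eqref{eq} in $Q_1$ with $0<\eps\le\vartheta$ and $\fint_{Q_1}u^4\le1$, then for some $\rho\in[\vartheta,\frac14]$ one of the following holds:
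\begin{enumerate}
\item[(i)] $\fint_{Q(\rho,1/2)}u^4\le2^{-4}$;
\item[(ii)] $\X(u/c,1;Q(\rho,|c|))\le\kappa_1$ for some $c$ with $\frac14\le|c|\le\vartheta^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $u_j$ is a counterexample for $\vartheta=1/j$. By Lemma \ref{local} and the inequality $|a-b|^2\le2\bigl|a|a|-b|b|\bigr|$, the spatial mollifications of $u_j$ approximate $u_j$ in $L^4(Q_{1/4})$, uniformly in $j$. They are equicontinuous because $\partial_tu_j=\Delta\mu_j$. So a subsequence converges in $L^4(Q_{1/4})$ to some $w$, and $\mu_j\rightharpoonup w^3$ in $L^2_tH^1_x$. Lemma \ref{pme}, rescaled, applies to $w$ and gives a value $c$. For some small $\rho$, the function $w$ satisfies (i) strictly if $|c|\le\frac14$, and (ii) strictly otherwise. The same then holds for $u_j$ with $j$ large, a contradiction.
\end{proof}

\begin{thm}[Liouville theorem]\label{liou}
Let $d\le3$, and let $u$ be a smooth solution of \eqref{pure} on $\R^d\times(-\infty,0]$. If $|u|\le1$ and $u(0,0)\ne0$, then $u$ is constant.
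\end{thm}

\begin{proof}
Put $\Lambda=4r_*/\vartheta$. For each $B$ there is $a=a(B,u)>0$ such that
\begin{equation}\label{lower}
1\le rA\le\Lambda\quad\text{and}\quad\fint_{Q(r,A)}u^4\le BA^4\qquad\Longrightarrow\qquad A\ge a .
\end{equation}
Indeed, if $A\le1$ then $r\ge1$, and Lemma \ref{local} with \eqref{scale} gives
\[
0<\int_{B_{1/2}}u(x,0)^4\,dx\le C_BA^4r^d\le C_B\Lambda^dA^{4-d}.
\]

Take $r_0$ large and put $A_k=2^{-k}$. We construct radii $r_k$ with $\fint_{Q(r_k,A_k)}u^4\le A_k^4$, which holds for $k=0$. As long as $r_kA_k>\Lambda$, apply Lemma \ref{alt} to the rescaling \eqref{scale}. In case (i) set $r_{k+1}=\rho r_k$, and in case (ii) stop.

Each step multiplies $r_kA_k$ by a factor in $[\vartheta/2,1/8]$. If case (ii) never occurred, we would reach $1\le r_kA_k\le\Lambda$. Then \eqref{lower} would bound $k$ independently of $r_0$. For large $r_0$ this contradicts $r_kA_k\ge(\vartheta/2)^kr_0$.

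So case (ii) occurs at some step $k$. Put $r=\rho r_k$ and $A=|c|A_k$, so that $rA\ge r_*$. The function
\[
\tilde u(x,t)=\operatorname{sgn}(c)A^{-1}u(x/A,t/A^4)
\]
solves \eqref{pure} and satisfies $\X(\tilde u,1;Q_{rA})\le\kappa_1$. Apply Lemma \ref{iter} with $\eta=0$. At the last scale the hypotheses of \eqref{lower} hold for the pair $(\theta^nr,A)$, with an absolute $B$. Hence $a\le A\le2^{-k}/\vartheta$. So $k$ is bounded independently of $r_0$, and $r\ge\vartheta^{k+1}r_0\to\infty$ as $r_0\to\infty$.

For each fixed large $s$, Lemma \ref{iter} also gives $\osc(u;Q_s)\le C(u)(s/r)^\alpha$, where $\theta^\alpha=\frac12$. Let $r_0\to\infty$.
\end{proof}

\section{Proof for the perturbed equation: a maximum principle}

\begin{prop}[Approximate maximum principle]\label{amp}
There is an absolute constant $\eta>0$ with the following property. Let $d\le3$, $T>0$ and $0<P\le\infty$. Suppose that on $\R^d\times(0,T]$,
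\[
V(t)=S(t)V_0+\int_0^t\Delta S(s)(V^3+e)(t-s)\,ds,\qquad |V|\le1+\eta,\quad|V_0|\le\eta,\quad|e|\le\eta .
\]
If $P<\infty$, suppose that all these functions have period $P$ in each space variable. Suppose also that for all $z=(x,t)$ and $r\ge1$ with $8r^2\le t\le T$,
\begin{equation}\label{hyp}
\osc(e;Q_r(z))\le\eta\Bigl(\osc(V;Q_{2r}(z))+\osc(e;Q_{2r}(z))+r^{-\frac12}+\frac1{\log(2+P)}\Bigr).
\end{equation}
Then $|V|\le1-\eta$.
\end{prop}

\begin{proof}
Suppose not. After a change of sign, there are counterexamples $V_j$ with $\eta_j\to0$ and points $z_j=(x_j,t_j)$ such that $V_j(z_j)\to1$.

Step 1. The blow-up limit. The singular Gronwall inequality gives $\|V_j(t)\|_\infty\le C\eta_je^{Ct}$, so $t_j\to\infty$. Duhamel's formula on time intervals of length one shows that $V_j$ is uniformly H\"older continuous for $t\ge1$. A subsequence of $V_j(z_j+\cdot)$ therefore converges locally uniformly to a mild solution $u$ of \eqref{pure} on $\R^d\times(-\infty,0]$. It satisfies $|u|\le1=u(0,0)$, and it is smooth by iterating Duhamel's formula. By Theorem \ref{liou}, $u\equiv1$. If $P_j<\infty$, the mean of $V_j$ is conserved and is at most $\eta_j$. Hence $P_j\to\infty$.

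Put $D_j(r)=\X(V_j,1;Q_r(z_j))$. Let $\ell_j$ be the largest $r\le\min\{P_j,\sqrt{t_j/8}\}$ such that $D_j\le\kappa_1$ on $(0,r]$. Then $\ell_j\to\infty$, and for each large $j$,
\begin{equation}\label{three}
D_j(\ell_j)=\kappa_1\qquad\text{or}\qquad\ell_j=P_j\qquad\text{or}\qquad8\ell_j^2=t_j .
\end{equation}

Step 2. Decay below the scale $\ell_j$. For $0<\rho\le1$ define $\delta(\rho)=\limsup_jD_j(\rho\ell_j)$. Apply Lemma \ref{iter} with $r=\rho\ell_j$ and $\omega_k=r_k^{-1/2}+1/\log(2+P_j)$. The sum of the $\omega_k$ is at most $3$, because $1\le r_k\le P_j$ and $\theta\le\frac14$. Since $V_j\to1$ uniformly on $Q_{r_*}(z_j)$, the last constant $c_n$ tends to $1$. Thus
\begin{equation}\label{decay}
\delta(\theta^k\rho)\lesssim2^{-k}\delta(\rho),\qquad k\ge0,\quad0<\rho\le1 .
\end{equation}
In particular $\delta(\rho)\to0$ as $\rho\to0$.

Step 3. Vanishing to infinite order. We claim that for every $\gamma>0$ we have $\delta(\rho/2)\le\gamma\delta(\rho)$ for all small $\rho$. Otherwise there are $\rho_i\to0$ with $\delta(\rho_i/2)>\gamma\delta(\rho_i)$. Since $\delta(\rho/2)\lesssim\delta(\rho)$, the numbers $\sigma_i=2\delta(\rho_i)$ are positive. Choose $j=j(i)$ so that $\eta_j\le\sigma_i/i$, $\rho_i\ell_j\ge i$, and
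\[
D_j(\rho_i\ell_j)\le\sigma_i,\qquad D_j(\rho_i\ell_j/2)\ge\tfrac\gamma2\sigma_i,\qquad D_j(\theta^k\rho_i\ell_j)\lesssim2^{-k}\sigma_i\quad(k\le i).
\]
Apply Lemma \ref{lin} to $V_j$ on $Q_{\rho_i\ell_j}(z_j)$, rescaled to $Q_1$, with $c=1$. The limit $w$ solves the heat equation, and $w\le0$ because $V_j\le1+\eta_j$. Also $[w]_{Q_{\theta^k}}\lesssim2^{-k}$, so $w(0,0)=0$. By the strong maximum principle, $w=0$ in $Q_1$. The strong convergence in Lemma \ref{lin} now contradicts $D_j(\rho_i\ell_j/2)\ge\frac\gamma2\sigma_i$. This proves the claim, and so
\begin{equation}\label{flat}
\delta(\rho)=O(\rho^p)\quad\text{as }\rho\to0,\qquad\text{for every }p .
\end{equation}

Step 4. Conclusion. On $\R^d\times(-8,0)$ put $v_j(x,t)=1-V_j(x_j+\ell_jx,t_j+\ell_j^2t)$. Along a subsequence, $v_j$ and $1-(1-v_j)^3$ have weak-$*$ limits $v$ and $b$ in $L^\infty$. Since $\frac34\le1+s+s^2\le3$ for $|s|\le1$,
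\[
\partial_tv=\Delta b,\qquad v\ge0,\qquad\tfrac34v\le b\le3v .
\]
Let $\phi=|t|^{-2d}e^{-|x|^2/(3|t|)}$. Then
\[
v\,\partial_t\phi+b\,\Delta\phi=\phi\Bigl[v\Bigl(\frac{2d}{|t|}-\frac{|x|^2}{3t^2}\Bigr)+b\Bigl(\frac{4|x|^2}{9t^2}-\frac{2d}{3|t|}\Bigr)\Bigr]\ge0 .
\]
So $\int v\phi\,dx$ is nondecreasing in $t$. Its average over $(-2s,-s)$ tends to $0$ as $s\to0$. To see this, use \eqref{flat} where $|x|<s^{1/4}$ and the Gaussian decay elsewhere. Therefore $v=0$.

Since $-\eta_j\le v_j\le3$, it follows that $v_j\to0$ in $L^4(B_r\times(-8,0))$ for every $r$. This rules out the first case of \eqref{three}. In the second case $v_j$ has period $1$ and mean at least $1-\eta_j$, which is also impossible. In the third case $v_j(\cdot,-8)\ge1-\eta_j$, while $t\mapsto\int v_j\psi\,dx$ is Lipschitz uniformly in $j$ for each $\psi\in C_c^\infty(\R^d)$. This too contradicts $v_j\to0$.
\end{proof}

\section{Proof for general $\nu>0$: stability}

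For $M>0$, we divide $u$ by $M$ and measure length in units of $\sqrt\nu/M$ and time in units of $\nu/M^4$. In these variables \eqref{CH} becomes $\partial_tU+\Delta^2U=\Delta(U^3-M^{-2}U)$.

\begin{proof}[Proof of Theorem \ref{pde}]
A contraction argument in $L^\infty$ gives a local mild solution, which continues as long as it stays bounded. Let $M$ be the supremum of $|u|$ over $\R^d\times(0,T]$, where $T$ lies in the interval of existence. If $M/\max\{1,\|u_0\|_\infty\}$ exceeded a large absolute constant, Proposition \ref{amp} would apply to $V=U$, with $e=-M^{-2}U$ and $P=\infty$. Its conclusion contradicts $\sup|U|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\|u^n\|_\infty\le\Gamma L$ for a large absolute constant $\Gamma$. Energy stability then follows from Lemma \ref{energy} after decreasing $c_*$.

Step 1. Normalization. In the rescaled variables the time step, the period and the cutoff are
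\[
h=\tau M^4/\nu,\qquad P=M/\sqrt\nu,\qquad K=2\pi N/P .
\]
Let $\Pi^\perp$ be the projection onto the frequencies $|\xi|_\infty>K$. The bound for the Lebesgue constants shows that its norm on periodic $L^\infty$ is $O((\log N)^d)$. Also $\Pi^\perp=H\Pi^\perp$. Put $\beta=K^{-2}(\log N)^d$. If $N=\infty$, set $\Pi^\perp=0$ and $\beta=K^{-2}=0$. The scheme reads
\[
U^{n+1}=RU^n+h\Delta R(1-\Pi^\perp)g^n,\qquad g^n=(U^n)^3-M^{-2}U^n .
\]
Suppose $n_1$ is the first index with $\|u^{n_1}\|_\infty>\Gamma L$. Take first $M=\Gamma L$. If $c_*$ and $C_*^{-1}$ are small in terms of $\Gamma$, then $h,\beta\le1\le K$. Lemma \ref{kernel} gives $\|U^{n_1}\|_\infty\lesssim1+h^{1/2}+\beta\lesssim1$.

From now on take $M=\|u^{n_1}\|_\infty$, so that $\Gamma L<M\lesssim\Gamma L$. Then
\[
|U^n|\le1\quad(n\le n_1),\qquad\|U^{n_1}\|_\infty=1,\qquad|U^0|\le\Gamma^{-1}.
\]
By choosing first $\Gamma$ and then $c_*$ and $C_*$, we can make $\varrho=\Gamma^{-1}+h^{1/4}+\beta$ as small as we wish. In particular $K\ge2\pi$, so $P\le N$ and $K^{-2}\lesssim1/\log(2+P)$.

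Step 2. The projection error. For $n\le n_1$,
\begin{equation}\label{duh}
U^n=R^nU^0+h\sum_{j=1}^n\Delta R^jg^{n-j}+W^n,\qquad W^n=-h\sum_{j=1}^n\Delta R^j\Pi^\perp g^{n-j}.
\end{equation}
If $N=\infty$ then $W^n=0$. Otherwise let $y_n=\|HU^n\|_\infty$. Both $\chi(D/K)U^n$ and its cube are annihilated by $\Pi^\perp$. Hence $\|\Pi^\perp g^n\|_\infty\lesssim(\log N)^dy_n$. Put $q_n=K^{-2}+(1+nh)^{-1/2}$. By \eqref{duh} and Lemma \ref{kernel}(iii),
\[
\|W^n\|_\infty\lesssim(\log N)^d\sum_{j=1}^nb_jy_{n-j},\qquad y_n\lesssim q_n+\|W^n\|_\infty .
\]
Since $q_{n-j}\le(1+jh)q_n$ and $\beta$ is small, induction on $n$ gives $y_n\lesssim q_n$ and
\begin{equation}\label{proj}
\|W^n\|_\infty\lesssim\beta\bigl(K^{-2}+(1+nh)^{-\frac12}\bigr).
\end{equation}

Step 3. The time discretization error. Let $T=n_1h$. For $nh\le t<(n+1)h$ put $U(t)=U^n$ and $g(t)=g^n$, and define
\[
V(t)=S(t)U^0+\int_0^t\Delta S(s)g(t-s)\,ds,\qquad0<t\le T .
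\]
By \eqref{duh}, with $j=n-\lfloor(t-s)/h\rfloor$,
\[
U(t)-V(t)=(R^n-S(t))U^0+W^n+Z(t),\qquad Z(t)=\int_0^t\mathcal K_{j,s}\,g(t-s)\,ds .
\]
Here $|jh-s|\le h$. Since $\int_0^\infty m(s)\,ds\lesssim h^{1/2}$, Lemma \ref{kernel} and \eqref{proj} give
\begin{equation}\label{sup}
\|U-V\|_\infty\lesssim\varrho .
\end{equation}

Now fix $z=(x,t)$ and $r\ge1$ with $8r^2\le t\le T$. The kernels $\mathcal K_{j,s}$ have integral zero, so in $Z$ we may subtract from $g$ its mean over $Q_{2r}(z)$. By Minkowski's inequality, the part of the kernel with $s\le r^2$ and $|y|\le r$ contributes $O(h^{1/2}\osc(g;Q_{2r}(z)))$ to $[Z]_{Q_r(z)}$. The part with $s>r^2$ has mass $O(h/r)$. By Lemma \ref{kernel}(ii), the part with $s\le r^2$ and $|y|>r$ has mass
\[
O(\min\{h^{1/2},r^{-1}\})=O(h^{1/4}r^{-1/2}).
\]
Together with Lemma \ref{kernel}(i) and \eqref{proj}, this gives
\begin{equation}\label{rel}
[U-V]_{Q_r(z)}\lesssim\varrho\Bigl(\osc(g;Q_{2r}(z))+r^{-\frac12}+\frac1{\log(2+P)}\Bigr).
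\end{equation}

Step 4. Conclusion. Put
\[
e=g-V^3=(U^3-V^3)-M^{-2}(U-V)-M^{-2}V .
\]
Then $|e|\lesssim\varrho$ by \eqref{sup}. Moreover
\begin{align*}
\osc(e;Q_r(z))&\lesssim[U-V]_{Q_r(z)}+\varrho\osc(V;Q_{2r}(z)),\\
\osc(g;Q_{2r}(z))&\lesssim\osc(e;Q_{2r}(z))+\osc(V;Q_{2r}(z)).
\end{align*}
So \eqref{rel} implies \eqref{hyp} when $\varrho$ is small. Proposition \ref{amp} gives $|V|\le1-\eta$. But $\|V(T)\|_\infty\ge1-C\varrho$ by \eqref{sup}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allN}]
By Theorem \ref{main} we may assume $\nu N^2<C_*L^2(\log N)^d$. Then $N^2\lesssim L^2\nu^{-1}\log^d(L/\nu)$. With $B=(1+E_0)^{1/4}$, the hypothesis gives $\tau N^{2+d/2}B^2\lesssim c$.

Suppose $E_n\le E_0$. Then $\|u^n\|_4\lesssim B$, and Bernstein's inequality gives $\|u^n\|_\infty\lesssim N^{d/4}B$. The operators $\Pi_N$ and $(1+\nu\tau\Delta^2)^{-1}$ are uniformly bounded on $L^4$, so
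\[
\|u^{n+1}\|_4\lesssim B+\tau N^2(1+\|u^n\|_\infty^2)B\lesssim B .
\]
Hence $\|u^{n+1}\|_\infty\lesssim N^{d/4}B$ as well. In Lemma \ref{energy} we have $\||\nabla|^{-1}v\|_2\gtrsim N^{-1}\|v\|_2$. Thus $E_{n+1}\le E_n$ if $c$ is small, and the induction closes.
\end{proof}

\section{Proof for general $\nu>0$: sharpness}

For complex trigonometric polynomials define $\mathcal Tw=\mathcal B(w^3)$, where $\mathcal B$ is the Fourier multiplier with symbol
\[
\mathcal B(k)=\frac{\tau|2\pi k|^2}{1+\nu\tau|2\pi k|^4}\,1_{|k|_\infty\le N}\ge0 .
\]
The map $\mathcal T$ preserves nonnegativity of the Fourier coefficients. We reduce to it by keeping only the terms of top degree, a familiar device in polynomial dynamics.

\begin{lem}\label{top}
Suppose the scheme is $L$-stable, $L\ge1$. Let $w\in X_N+iX_N$ be a trigonometric polynomial with mean zero and $\|w\|_\infty\le L/2$. Then for all $n$ and $k$,
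\[
|\widehat{\mathcal T^nw}(k)|\lesssim(L^4+\nu\|\nabla w\|_2^2)^{1/4}.
\]
\end{lem}

\begin{proof}
For $|z|=1$ take $u^0=zw+z^{-1}\bar w$. By stability,
\[
|\widehat{u^n}(k)|\le\|u^n\|_4\lesssim(1+E_0)^{1/4}\lesssim(L^4+\nu\|\nabla w\|_2^2)^{1/4}.
\]
Now $u^{n+1}+\mathcal Tu^n$ is linear in $u^n$. So $u^n$ is a Laurent polynomial in $z$ of degree at most $3^n$, and the coefficient of $z^{3^n}$ is $(-1)^n\mathcal T^nw$. Apply Cauchy's estimate on $|z|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $k=\lfloor L/(8\pi\sqrt\nu)\rfloor$ and $w=\frac L2\cos(2\pi kx_1)$. Then $L^2/64\le\nu(2\pi k)^2\le L^2/16$, so
\[
\mathcal B(ke_1)^{-1}\le\frac{64\nu}{\tau L^2}+\frac{L^2}{16}<\frac{3L^2}{16}.
\]
The coefficient $a_n$ of $\mathcal T^nw$ at $\pm ke_1$ satisfies $a_0=L/4$ and $a_{n+1}\ge3\mathcal B(ke_1)a_n^3$. Since $3\mathcal B(ke_1)a_0^2>1$, we get $a_n\to\infty$. By Lemma \ref{top} the scheme is not $L$-stable.
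\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Suppose the scheme is $L$-stable. The hypothesis forces $(\log N)^d\ge1/c_\lambda$, so $N$ is large when $c_\lambda$ is small. Put
\[
k_0=\lfloor L/(8\sqrt\nu)\rfloor,\qquad m=\lfloor\sqrt{k_0}\rfloor,\qquad q=\lceil(N+1)/3\rceil .
\]
Then $N(\log N)^{-d/2}\lesssim k_0\le N/8$ and $N<3q\le N+3$. Since $\tau\ge\lambda\nu L^{-4}$ and $\nu N^2\ge L^2$,
\begin{equation}\label{symb}
\mathcal B(k)\gtrsim_\lambda\frac1{\nu N^2}\quad\text{if }\tfrac N2\le|k|_\infty\le N,\qquad
\mathcal B(k)\gtrsim_\lambda\frac1{L^2}\quad\text{if }\tfrac{k_0}2\le|k|_\infty\le2k_0 .
\end{equation}

Step 1. The data. Let $\omega=1$ if $d$ is odd and $\omega=i$ if $d=2$. Define
\begin{gather*}
\zeta=e^{2\pi iq(x_1+\dots+x_d)},\qquad\sigma=\prod_{j=1}^d\sum_{1\le|k|\le m}\frac{e^{2\pi ikx_j}}k,\\
a=\zeta^{-1}+\omega\zeta^2,\qquad b=(\zeta^{-1}-2\omega\zeta^2)\sigma+\zeta^2\cos(2\pi k_0x_1).
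\end{gather*}
The partial sums of $\sum\sin(kx)/k$ are bounded by $2$, so $|\sigma|\le4^d$. Hence $w_z=10^{-3}L(z^{-1}a+z^2b)$ satisfies the hypotheses of Lemma \ref{top} for $|z|=1$.

We have $a^3=\zeta^{-3}+3\omega+3\omega^2\zeta^3+\omega^3\zeta^6$, and so $\mathcal B(a^3)=0$. Therefore $\mathcal Tw_z$ is a polynomial in $z$, and its value at $z=0$ is
\[
p=3\cdot10^{-9}L^3\,\mathcal B(a^2b).
\]
Averaging $\mathcal T^{n+1}w_z$ over $|z|=1$ and using Lemma \ref{top}, we obtain
\begin{equation}\label{upper}
|\widehat{\mathcal T^np}(k)|\lesssim(L^4+\nu N^2L^2)^{1/4}\lesssim LN\qquad\text{for all }n,k .
\end{equation}

Step 2. The coefficients of $p$. A direct computation gives
\[
a^2b=(\zeta^{-3}-3\omega^2\zeta^3-2\omega^3\zeta^6)\sigma+(1+2\omega\zeta^3+\omega^2\zeta^6)\cos(2\pi k_0x_1).
\]
The projection $\Pi_N$ removes the terms containing $\zeta^6$. In $\zeta^{-3}\sigma$ it keeps the frequencies $k$ of $\sigma$ with all $k_j\ge3q-N$, whose coefficients are positive. In $\zeta^3\sigma$ it keeps those with all $k_j\le N-3q$. Their coefficients have sign $(-1)^d$, and $-\omega^2(-1)^d=1$. Finally, $\zeta^3\cos(2\pi k_0x_1)$ is removed if $d\ge2$, while $\omega=1$ if $d=1$. Thus all Fourier coefficients of $p$ are nonnegative.

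By \eqref{symb}, the coefficients of $p$ at $\pm k_0e_1$ are $\gtrsim_\lambda L$. The coefficients within $\ell^\infty$-distance $m$ of either point $\pm3q(1,\dots,1)$ have a sum
\[
\gtrsim_\lambda\frac{L^3}{\nu N^2}\Bigl(\sum_{k=3}^m\frac1k\Bigr)^d\gtrsim\frac{L^3(\log N)^d}{\nu N^2}\ge\frac L{c_\lambda}.
\]

Step 3. Growth. For each sign, sum the coefficients of $\mathcal T^np$ within $\ell^\infty$-distance $3^nm$ of $\pm k_0e_1$. Let $\mu_n$ be the smaller of the two sums. In $p^3$, take one factor from near each of the points $\pm3q(1,\dots,1)$ and one from $\pm k_0e_1$. With \eqref{symb} this gives $\mu_1\gtrsim_\lambda L/c_\lambda^2$. Using the relation $k_0+k_0-k_0=k_0$ in the same way,
\[
\mu_{n+1}\gtrsim_\lambda L^{-2}\mu_n^3\qquad\text{as long as }3^{n+1}m\le k_0/2 .
\]
The implicit constants do not depend on $c_\lambda$. If $c_\lambda$ is small, it follows that $\mu_n\gtrsim_\lambda L\,2^{3^{n-1}}$ in this range. We may take $3^n$ comparable to $\sqrt{k_0}$, which gives $\mu_n\gtrsim_\lambda L\exp(N^{1/3})$. On the other hand $\mu_n\lesssim LN^{d+1}$ by \eqref{upper}. This is a contradiction when $c_\lambda$ is small, since $N$ is then large.
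\end{proof}

\section{Concluding remarks}

When the interface is resolved in the sense of \eqref{cond}, the stability threshold of the IMEX scheme is of order $\nu L^{-4}$ in each dimension $d\le3$. The logarithm in the resolution condition comes from the growth of $\Pi_N$ on $L^\infty$, and Theorem \ref{sharp} shows that it is needed with exactly the power $d$.

Two questions are left open. First, $c_*$ and $C_*$ are obtained by compactness, and the proof gives no numerical values for them. Second, we have not determined the threshold that is uniform over all $N$. For data with bounded maximum norm and energy it is $o(\nu)$ by Theorem \ref{sharp}, and it is at least of order $\nu^{1+d/4}$, up to a logarithm, by Corollary \ref{allN}. We do not know whether it is $\nu^{1+o(1)}$.

\frenchspacing
\end{document}
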